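\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\supp}{{\mathrm{supp}}}
\newcommand{\Real}{{\mathbb{R}}}

\newcommand{\BlackBox}{\rule{1.5ex}{1.5ex}}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill\BlackBox\par\medskip}

\begin{document}

\title{Sharp Iteration Bounds for Orthogonal Matching Pursuit under RIP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

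\begin{abstract}
This paper shows that orthogonal matching pursuit (OMP), applied to a convex objective with restricted condition number $\kappa$, does at least as well as every $\bar{k}$-sparse vector after $\lceil \min(4\kappa,\kappa^{3/2})\,\bar{k}\rceil$ iterations. The guarantee has no additive error and no logarithmic factor, which disproves a conjecture of T.~Zhang. In compressed sensing, it gives stable and uniform recovery in $\lceil(1+\varepsilon)\bar{k}\rceil$ iterations under a restricted isometry constant of $\varepsilon/5$. Earlier uniform results with a constant independent of $\bar{k}$ needed about $2.8\bar{k}$ iterations or more. Matching lower bounds show that the worst-case number of iterations per nonzero coefficient is $(4-o(1))\kappa$ as $\kappa\to\infty$, and $1+2\delta+O(\delta^{3/2})$ as the restricted isometry constant $\delta$ tends to zero.
\end{abstract}

\section{Introduction}

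Let $A$ be an $n\times d$ matrix, and let
\[
\by=A\bar{\bx}+\text{noise}
\]
be measurements of an unknown signal $\bar{\bx}\in\Real^d$. The signal is assumed to be sparse: its support $\supp(\bar{\bx})=\{j:\bar{\bx}_j\neq0\}$ has a small cardinality $\bar{k}=\|\bar{\bx}\|_0$. The fit of a candidate $\bx$ is measured by
\begin{equation}
Q(\bx)=\|A\bx-\by\|_2^2 , \label{eq:quad}
\end{equation}
and the natural estimate of $\bar{\bx}$ is a solution of
\begin{equation}
\min_{\bx\in\Real^d}Q(\bx)\qquad\text{subject to }\|\bx\|_0\le\bar{k}. \label{eq:opt}
\end{equation}

Since (\ref{eq:opt}) is NP-hard \cite{Natarajan}, it is often treated by orthogonal matching pursuit (OMP), which enlarges the support by one coordinate at a time. Zhang \cite{Zhang} proved that under the restricted isometry property (RIP), OMP recovers $\bar{\bx}$ stably if it is allowed $O(\bar{k})$ iterations. In terms of the restricted condition number $\kappa$, his theorem uses $O(\bar{k}\kappa\ln(2\kappa))$ iterations, and reaches the value $Q(\bar{\bx})$ up to a term that depends on the noise. He conjectured that the logarithm cannot be avoided.

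We study two questions left by this result: how many iterations OMP needs in order to reach the optimal value of (\ref{eq:opt}), and how many it needs in order to recover $\bar{\bx}$. We prove one upper bound for both tasks, and determine the worst case for exact recovery asymptotically, both for large $\kappa$ and for $\kappa$ near $1$.

\section{Main Result}

We work in the setting of \cite{ShSrZh,Zhang}, where $Q$ is any differentiable convex function on $\Real^d$. The algorithm is given in Figure~\ref{fig:omp}, and ties may be broken arbitrarily. The classical OMP is the special case of the objective (\ref{eq:quad}) with $F^{(0)}=\emptyset$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.7\linewidth}
Input: an objective $Q$, a set $F^{(0)}\subset\{1,\ldots,d\}$, and an integer $k$\\
$\bx^{(0)}\leftarrow$ minimizer of $Q$ among vectors supported in $F^{(0)}$\\
{\bf for} $t=1,\ldots,k$\\
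\hspace*{1.5em} choose $j$ with $|\nabla Q(\bx^{(t-1)})_j|=\|\nabla Q(\bx^{(t-1)})\|_\infty$\\
\hspace*{1.5em} $F^{(t)}\leftarrow F^{(t-1)}\cup\{j\}$\\
\hspace*{1.5em} $\bx^{(t)}\leftarrow$ minimizer of $Q$ among vectors supported in $F^{(t)}$\\
{\bf end}\\
Output: $\bx^{(k)}$
\end{minipage}}
\caption{OMP for a convex objective}
\label{fig:omp}
\end{figure}

The next two definitions are those of \cite{Zhang}, so that the results can be compared term by term.

\begin{definition}[Restricted Strong Convexity Constants]
For an integer $s\ge1$, we denote by $\rho_-(s)$ and $\rho_+(s)$ any positive numbers such that
\[
\rho_-(s)\|\bx'-\bx\|_2^2\le Q(\bx')-Q(\bx)-\nabla Q(\bx)^\top(\bx'-\bx)\le\rho_+(s)\|\bx'-\bx\|_2^2
\]
whenever $\|\bx'-\bx\|_0\le s$. The restricted condition number is $\kappa(s)=\rho_+(s)/\rho_-(s)$.
\end{definition}

For the objective (\ref{eq:quad}), the middle expression equals $\|A(\bx'-\bx)\|_2^2$. The restricted isometry constant $\delta_s$ of \cite{CandesTao} is the least $\delta$ for which the two inequalities hold with $\rho_\pm(s)=1\pm\delta$.

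\begin{definition}[Restricted Gradient Optimal Constant]
For $\bar{\bx}\in\Real^d$, let
\[
\epsilon_s(\bar{\bx})=\max\left\{|\nabla Q(\bar{\bx})^\top\bu| : \|\bu\|_2\le1,\ \|\bu\|_0\le s\right\}.
\]
\end{definition}

Our iteration bound involves the function
\[
C(\kappa)=\min\left(4,\ \frac{\kappa\ln\kappa}{\kappa-1}\right)\quad(\kappa>1),\qquad C(1)=1 .
\]
The logarithmic mean $(\kappa-1)/\ln\kappa$ is at least the geometric mean $\sqrt{\kappa}$, and therefore $C(\kappa)\le\min(4,\sqrt{\kappa})$.

\begin{theorem}\label{thm:main}
Let $\bar{\bx}\in\Real^d$ be arbitrary, with support $\bar{F}$. Suppose that the integer $s$ satisfies
\begin{equation}
s\ge|\bar{F}\cup F^{(0)}|+C(\kappa(s))\,|\bar{F}\setminus F^{(0)}|\,\frac{\rho_+(1)}{\rho_-(s)} . \label{eq:cond}
\end{equation}
Then after $k=s-|\bar{F}\cup F^{(0)}|$ iterations of OMP,
\[
Q(\bx^{(k)})\le Q(\bar{\bx})
\qquad\text{and}\qquad
\|\bx^{(k)}-\bar{\bx}\|_2\le\epsilon_s(\bar{\bx})/\rho_-(s).
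\]
\end{theorem}
\begin{proof}
The lemmas are proved in the appendix. If $\bar{F}\subset F^{(0)}$, then $Q(\bx^{(k)})\le Q(\bx^{(0)})\le Q(\bar{\bx})$. Otherwise $k\ge1$. If we had $Q(\bx^{(k)})>Q(\bar{\bx})$, then Lemmas~\ref{lem:count}, \ref{lem:one-level} and \ref{lem:two-level} would give
\[
k<C(\kappa(s))\,|\bar{F}\setminus F^{(0)}|\,\rho_+(1)/\rho_-(s),
\]
contrary to (\ref{eq:cond}). This proves the first inequality. Since $\|\bx^{(k)}-\bar{\bx}\|_0\le s$, we then have
\[
0\ge Q(\bx^{(k)})-Q(\bar{\bx})\ge\rho_-(s)\|\bx^{(k)}-\bar{\bx}\|_2^2-\epsilon_s(\bar{\bx})\|\bx^{(k)}-\bar{\bx}\|_2 ,
\]
which gives the second.
\end{proof}

The main theorem of \cite{Zhang} has the same form, with
\[
4\ln\frac{20\rho_+(|\bar{F}\setminus F^{(0)}|)}{\rho_-(s)}
\]
in place of $C(\kappa(s))\le4$. Its bound on $Q(\bx^{(k)})$ contains the additional term $2.5\,\epsilon_s(\bar{\bx})^2/\rho_-(s)$, and its bound on $\|\bx^{(k)}-\bar{\bx}\|_2$ is larger by a factor $\sqrt6$. Theorem~\ref{thm:main} thus weakens the hypothesis and strengthens both conclusions. Because the additive term is gone, $\bar{\bx}$ need not be close to a global minimizer of $Q$. It may be taken to be a solution of (\ref{eq:opt}), whatever the noise level.

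For the quadratic objective, we obtain the following statement in terms of the RIP.

\begin{corollary}\label{cor:rip}
Let $Q$ be given by (\ref{eq:quad}) with an arbitrary $\by$, and let $F^{(0)}=\emptyset$ and $\bar{k}\ge1$. Suppose that $\delta_{\bar{k}+k}\le\delta<1$ and
\[
k\ge\kappa\,C(\kappa)\,\bar{k},\qquad\text{where }\kappa=\frac{1+\delta}{1-\delta}.
\]
Then every $\bar{\bx}$ with $\|\bar{\bx}\|_0\le\bar{k}$ satisfies
\begin{equation}
\|A\bx^{(k)}-\by\|_2\le\|A\bar{\bx}-\by\|_2 \label{eq:lebesgue}
\end{equation}
and
\[
\|\bx^{(k)}-\bar{\bx}\|_2\le\frac{2}{\sqrt{1-\delta}}\|A\bar{\bx}-\by\|_2 .
\]
In particular, these bounds hold in each of the following cases:
\begin{itemize}
\item $k=\lceil(1+\varepsilon)\bar{k}\rceil$ and $\delta=\varepsilon/5$, where $0<\varepsilon\le1$;
\item $k=\lceil2.8\bar{k}\rceil$ and $\delta=1/3$;
\item $k=30\bar{k}$ and $\delta=5/6$.
\end{itemize}
\end{corollary}
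\begin{proof}
Apply Theorem~\ref{thm:main} with $s=\|\bar{\bx}\|_0+k$, $\rho_+(1)=\rho_+(s)=1+\delta$ and $\rho_-(s)=1-\delta$. This gives (\ref{eq:lebesgue}), and hence
\[
\sqrt{1-\delta}\,\|\bx^{(k)}-\bar{\bx}\|_2\le\|A\bx^{(k)}-A\bar{\bx}\|_2\le2\|A\bar{\bx}-\by\|_2 .
\]
For the first case, $\kappa C(\kappa)\le\kappa^{3/2}=\exp(3\,\mathrm{artanh}\,\delta)$. The last expression is convex in $\delta\in[0,1)$, equals $1$ at $\delta=0$, and is less than $2$ at $\delta=1/5$. It is therefore at most $1+5\delta$ on $[0,1/5]$. In the other two cases, $\kappa=2$ and $\kappa=11$, and the values of $\kappa C(\kappa)$ are $4\ln2<2.8$ and $12.1\ln11<30$.
\end{proof}

We next show that little room for improvement remains, even for least squares without noise.

\begin{definition}[Worst-Case Iteration Ratio]
For $\kappa>1$, let $\Gamma(\kappa)$ be the infimum of the numbers $c>0$ with the following property. For every $\bar{k}\ge1$ and $k=\lceil c\bar{k}\rceil$, every matrix $A$ (of any size) that admits constants with $\kappa(\bar{k}+k)\le\kappa$, and every $\bar{\bx}$ with $\|\bar{\bx}\|_0=\bar{k}$, the classical OMP applied to $\by=A\bar{\bx}$ returns $\bx^{(k)}=\bar{\bx}$.
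\end{definition}

\begin{theorem}\label{thm:sharp}
For every $\kappa>1$ we have $\kappa\le\Gamma(\kappa)\le\kappa\,C(\kappa)$. Moreover,
\[
\lim_{\kappa\to\infty}\frac{\Gamma(\kappa)}{\kappa}=4,
\qquad\text{and}\qquad
\Gamma(\kappa)=\kappa+O\big((\kappa-1)^{3/2}\big)\quad\text{as }\kappa\downarrow1 .
\]
\end{theorem}
\begin{proof}
Without noise, $\epsilon_s(\bar{\bx})=0$. Theorem~\ref{thm:main} with $s=\bar{k}+k$ and $\rho_+(1)=\rho_+(s)=\kappa\rho_-(s)$ therefore gives $\Gamma(\kappa)\le\kappa C(\kappa)$. With the same constants, Lemmas~\ref{lem:count} and \ref{lem:noiseless} show that for $\kappa\le2$,
\[
\Gamma(\kappa)\le\kappa\left(1-\tfrac12(\kappa-1)^{3/2}\right)^{-2}.
\]
The lower bounds $\Gamma(\kappa)\ge\kappa$ and $\liminf_{\kappa\to\infty}\Gamma(\kappa)/\kappa\ge4$ are Lemma~\ref{lem:lower}.
\end{proof}

It follows that the number $4$ in the definition of $C(\kappa)$ cannot be lowered. Also, rescaling $A$ does not affect the iterates when $\by=A\bar{\bx}$, so a bound $\delta$ on the restricted isometry constant corresponds to $\kappa=(1+\delta)/(1-\delta)$. For small $\delta$, the worst-case iteration ratio is thus $1+2\delta+O(\delta^{3/2})$.

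\section{Discussion}

We have shown that OMP reaches the best $\bar{k}$-sparse objective value in at most $\lceil4\kappa\bar{k}\rceil$ iterations, and in $\lceil(1+O(\delta))\bar{k}\rceil$ iterations under the RIP with a small constant $\delta$. The two statements relate to different parts of the literature.

For general $\kappa$, the analyses of Natarajan \cite{Natarajan} and of Shalev-Shwartz, Srebro and Zhang \cite{ShSrZh} reach the value $Q(\bar{\bx})+\epsilon$ in $O(\bar{k}\kappa\ln((Q(0)-Q(\bar{\bx}))/\epsilon))$ greedy iterations. Zhang \cite{Zhang} replaced this logarithm by one that depends only on the restricted strong convexity constants, at the price of an error term involving $\epsilon_s(\bar{\bx})$. Somani, Gupta, Jain and Netrapalli \cite{Somani} reduced that term, still with $O(\bar{k}\kappa\ln\kappa)$ iterations, and gave lower bounds that match their results up to logarithmic factors. Sparsity $O(\bar{k}\kappa)$ was first obtained by Axiotis and Sviridenko \cite{AS21}, with a new algorithm that combines coordinate exchanges, randomized adaptive regularization, and a search for the optimal value. It reaches $Q(\bar{\bx})+\epsilon$ with $(12\rho_+(2)/\rho_-(s)+6)\bar{k}$ coordinates. A deterministic method with sparsity of the same order appears in \cite{AS22}. Theorem~\ref{thm:main} shows that OMP itself needs at most $\lceil4\bar{k}\rho_+(1)/\rho_-(s)\rceil$ coordinates, with $\epsilon=0$.

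A linear dependence on $\kappa$ was known to be necessary for OMP, by an example of Foster, Karloff and Thaler \cite{FKT} (see also \cite{AS21}). Theorem~\ref{thm:sharp} identifies the leading constant. Under a form of the small-set expansion hypothesis, Lin, Mirrokni and Woodruff \cite{LMW} recently ruled out sparsity $O(\bar{k}\kappa^{1-\gamma})$, for any fixed $\gamma\in(0,1]$, for all polynomial-time algorithms. On that hypothesis, OMP has the best exponent of $\kappa$ that an efficient method can have.

For small $\delta$, Mo \cite{Mo} proved that $\delta_{\bar{k}+1}<1/\sqrt{\bar{k}+1}$ is the sharp condition for recovery in exactly $\bar{k}$ iterations. With $\delta$ independent of $\bar{k}$, the result of \cite{Zhang} uses $30\bar{k}$ iterations when $\delta_{31\bar{k}}\le1/3$, and the version in \cite{FR} uses $12\bar{k}$ iterations when $\delta_{13\bar{k}}<1/6$. The smallest uniform iteration count known to us is due to Wang and Shim \cite{WangShim}, who treat the noiseless case. Their ratio $k/\bar{k}$ stays above $4\ln2$ however small $\delta$ is. Table~\ref{tab:compare} compares their bounds with ours. Recovery in $\lceil(1+\varepsilon)\bar{k}\rceil$ iterations had been proved by Livshitz and Temlyakov \cite{LT} with high probability for random signals. Corollary~\ref{cor:rip} gives it for all signals and in the presence of noise.

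\begin{table}[ht]
\centering
\caption{Sufficient conditions for uniform recovery in $k$ iterations, with $\delta=\delta_{\bar{k}+k}$}
\label{tab:compare}
\begin{tabular}{l|ccc}
 & Zhang \cite{Zhang} & Wang and Shim \cite{WangShim} & Corollary~\ref{cor:rip}\\ \hline
$k/\bar{k}$ as $\delta\to0$ & about $12$ & about $2.8$ & $1$\\
$k/\bar{k}$ for $\delta=1/3$ & $30$ & $15.4$ & $2.8$\\
$\delta$ for $k=\lceil2.8\bar{k}\rceil$ & none & $2\cdot10^{-5}$ & $1/3$\\
$\delta$ for $k=30\bar{k}$ & $1/3$ & $1/2$ & $5/6$
\end{tabular}
\end{table}

In approximation theory, a bound such as (\ref{eq:lebesgue}) is called a Lebesgue-type inequality. Such inequalities were proved under the RIP in \cite{FR,CDD} and under small coherence in \cite{Livshitz}, in each case with a constant larger than $1$ on the right-hand side. Here the constant is $1$.

The proof of Theorem~\ref{thm:main} starts from the one-step estimates of \cite{ShSrZh,Zhang}, but sums them differently. The arguments of \cite{Zhang,WangShim} sort the coefficients of $\bar{\bx}$ into dyadic groups and use induction on the number of missing coordinates. We index the iterates by the size of the gradient, and integrate against a weight under which every iteration counts exactly once. By scale invariance, each coefficient of $\bar{\bx}$ then contributes the same amount to the bound, regardless of its magnitude. The selection rule enters only through (\ref{eq:descent}) below. Hence the theorem also holds for orthogonal least squares, which adds the coordinate that lowers $Q$ the most.

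Some questions remain. We have not determined $\Gamma(\kappa)$ for intermediate $\kappa$; for instance, we only know that $2\le\Gamma(2)\le4\ln2$. Our lower bounds use very large $\bar{k}$, and our upper bounds do not recover Mo's condition, so the transition between $\delta\approx\bar{k}^{-1/2}$ and constant $\delta$ is not settled here. Finally, Theorem~\ref{thm:sharp} concerns OMP only. Methods that can discard coordinates need no extra support when $\delta$ is a small constant; see \cite{AS21}.

\appendices

\section{Technical Lemmas}

\subsection{Upper bounds}

Fix $\bar{\bx}$ with support $\bar{F}$, and integers $k\ge1$ and $s\ge|\bar{F}\cup F^{(0)}|+k$. We abbreviate
\[
\mu=\rho_-(s),\qquad L=\rho_+(s),\qquad \kappa=L/\mu,\qquad m=|\bar{F}\setminus F^{(0)}| .
\]
The vector $\bar{\bx}_F$ agrees with $\bar{\bx}$ on $F$ and is zero elsewhere. For $0\le t\le k$, let
\[
\Delta_t=Q(\bx^{(t)})-Q(\bar{\bx}),\quad
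g_t=\|\nabla Q(\bx^{(t)})\|_\infty,\quad
U_t=\bar{F}\setminus F^{(t)},\quad
E_t=\|\bx^{(t)}-\bar{\bx}_{F^{(t)}}\|_2^2 .
\]
Note that $|\bar{F}\cup F^{(t)}|\le s$, and that $\nabla Q(\bx^{(t)})$ vanishes on $F^{(t)}$ by the optimality of $\bx^{(t)}$.

The first lemma collects the facts we need about a single iterate. Inequality (\ref{eq:descent}), and the case $B=U_t$ of (\ref{eq:compare}), are the estimates used in \cite{ShSrZh,Zhang}.

\begin{lemma}\label{lem:basic}
For $0\le t<k$ and $B\subset U_t$,
\begin{align}
\Delta_t-\Delta_{t+1}&\ge g_t^2/(4\rho_+(1)), \label{eq:descent}\\
Q(\bx^{(t)})+\mu E_t&\le Q(\bar{\bx}_{F^{(t)}\cup B})+\sum_{i\in B}\left(g_t|\bar{\bx}_i|-\mu\bar{\bx}_i^2\right), \label{eq:compare}\\
Q(\bar{\bx}_{F^{(t)}})&\le Q(\bx^{(t)})+LE_t . \label{eq:smooth}
\end{align}
\end{lemma}
\begin{proof}
Let $j$ be the index chosen in iteration $t+1$. Adding $\alpha$ to the $j$-th entry of $\bx^{(t)}$ gives a vector supported in $F^{(t+1)}$, so
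\[
Q(\bx^{(t+1)})\le Q(\bx^{(t)})+\alpha\nabla Q(\bx^{(t)})_j+\rho_+(1)\alpha^2 .
\]
Minimizing over $\alpha$ gives (\ref{eq:descent}).

Let $\bz=\bar{\bx}_{F^{(t)}\cup B}$. Then $\bz-\bx^{(t)}$ is the sum of $\bar{\bx}_{F^{(t)}}-\bx^{(t)}$, which is supported in $F^{(t)}$, and $\bar{\bx}_B$, which is supported outside $F^{(t)}$. Thus $\|\bz-\bx^{(t)}\|_2^2=E_t+\|\bar{\bx}_B\|_2^2$ and $\nabla Q(\bx^{(t)})^\top(\bz-\bx^{(t)})\ge-g_t\|\bar{\bx}_B\|_1$. The definition of $\rho_-(s)$ now gives (\ref{eq:compare}). When $B=\emptyset$ the linear term is zero, and the definition of $\rho_+(s)$ gives (\ref{eq:smooth}).
\end{proof}

\emph{In the next four lemmas we assume that $\Delta_k>0$.} Then $\Delta_t>0$ for all $t\le k$. By convexity, $g_t>0$ as well, because $\bx^{(t)}$ is not a global minimizer. Let $\lambda_*=\min_{0\le t<k}g_t>0$. For a level $\lambda\ge\lambda_*$, define
\[
\tau(\lambda)=\min\{t:g_t\le\lambda\},\qquad
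\Delta(\lambda)=\Delta_{\tau(\lambda)},\qquad
E(\lambda)=E_{\tau(\lambda)},\qquad
U(\lambda)=U_{\tau(\lambda)} .
\]
For $0<\lambda<\lambda_*$, put $\Delta(\lambda)=E(\lambda)=0$ and $U(\lambda)=\emptyset$. The sequence $g_t$ need not be monotone, but $\tau(\lambda)$ is nonincreasing and less than $k$. The sets $U(\lambda)$ therefore increase with $\lambda$, and equal $U_0$ for $\lambda\ge g_0$. For a function $f$ on $(0,\infty)$, we write
\[
\cI[f]=\int_0^\infty\frac{2f(\lambda)}{\lambda^3}\,d\lambda .
\]
The functions $\Delta$ and $E$ are nonnegative, take finitely many values and vanish near zero, so $\cI[\Delta]$ and $\cI[E]$ are finite.

\begin{lemma}\label{lem:count}
We have $k<4\rho_+(1)\,\cI[\Delta]$.
\end{lemma}
\begin{proof}
Let $\lambda\ge\lambda_*$. Every $t$ with $g_t\le\lambda$ satisfies $t\ge\tau(\lambda)$. By (\ref{eq:descent}),
\[
\sum_{t=0}^{k-1}g_t^2\,1_{\{g_t\le\lambda\}}
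\le\sum_{t=\tau(\lambda)}^{k-1}g_t^2
\le4\rho_+(1)\left(\Delta(\lambda)-\Delta_k\right)
<4\rho_+(1)\Delta(\lambda).
\]
For $\lambda<\lambda_*$, the first and last expressions are both zero. Now apply $\cI$. Each of the $k$ terms on the left contributes $g_t^2\int_{g_t}^\infty2\lambda^{-3}d\lambda=1$.
\end{proof}

It remains to bound $\cI[\Delta]$. Comparing each level with $\bar{\bx}$ already removes the logarithm.

\begin{lemma}\label{lem:one-level}
We have $\cI[\Delta]\le m/\mu$.
\end{lemma}
\begin{proof}
Use (\ref{eq:compare}) with $t=\tau(\lambda)$ and $B=U_t$, so that $\bar{\bx}_{F^{(t)}\cup B}=\bar{\bx}$. Since $g_t\le\lambda$ and $U_t\subset U_0$,
\[
\Delta(\lambda)\le\sum_{i\in U_0}\max\left(0,\lambda|\bar{\bx}_i|-\mu\bar{\bx}_i^2\right).
\]
This also holds for $\lambda<\lambda_*$. The lemma follows because, for every $x>0$,
\[
\int_{\mu x}^\infty\frac{2(\lambda x-\mu x^2)}{\lambda^3}\,d\lambda=\frac2\mu-\frac1\mu=\frac1\mu .
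\]
\end{proof}

When $\kappa$ is small, it is better to compare each level with a slightly lower one.

\begin{lemma}\label{lem:two-level}
For every $r\in(0,1)$,
\begin{equation}
(1-r)\,\cI[\Delta]\le(rL-\mu)\,\cI[E]+\frac{m}{4\mu}\ln\frac1r . \label{eq:two-level}
\end{equation}
Consequently $\cI[\Delta]\le\frac{m}{4\mu}\cdot\frac{\kappa\ln\kappa}{\kappa-1}$, where the last fraction is read as $1$ if $\kappa=1$.
\end{lemma}
\begin{proof}
We claim that for $0<\lambda'<\lambda$,
\begin{equation}
\Delta(\lambda)+\mu E(\lambda)\le\Delta(\lambda')+LE(\lambda')+\frac{\lambda^2}{4\mu}\,|U(\lambda)\setminus U(\lambda')| . \label{eq:pair}
\end{equation}
If $\lambda<\lambda_*$, all terms vanish. Otherwise, apply (\ref{eq:compare}) with $t=\tau(\lambda)$ and $B=U(\lambda)\setminus U(\lambda')$. Each summand there is at most $g_t^2/(4\mu)\le\lambda^2/(4\mu)$, so it suffices to check that
\[
Q(\bar{\bx}_{F^{(t)}\cup B})-Q(\bar{\bx})\le\Delta(\lambda')+LE(\lambda').
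\]
If $\lambda'<\lambda_*$, then $\bar{\bx}_{F^{(t)}\cup B}=\bar{\bx}$ and both sides are zero. If $\lambda'\ge\lambda_*$, then $\bar{\bx}_{F^{(t)}\cup B}=\bar{\bx}_{F^{(t')}}$ with $t'=\tau(\lambda')$, and the inequality is (\ref{eq:smooth}) at $t'$. This proves (\ref{eq:pair}).

Set $\lambda'=\sqrt r\,\lambda$ and apply $\cI$ to (\ref{eq:pair}). By a change of variable, the first two terms on the right become $r\,\cI[\Delta]$ and $rL\,\cI[E]$. For each $i\in U_0$ there is a number $\lambda_i>0$ such that $i\in U(\lambda)$ exactly when $\lambda\ge\lambda_i$. The last term thus becomes
\[
\frac1{4\mu}\sum_{i\in U_0}\int_{\lambda_i}^{\lambda_i/\sqrt r}\frac{2\,d\lambda}{\lambda}=\frac{m}{4\mu}\ln\frac1r ,
\]
and (\ref{eq:two-level}) follows. If $\kappa>1$, take $r=1/\kappa$, which removes the term $\cI[E]$. If $\kappa=1$, that term is nonpositive, and we divide by $1-r$ and let $r\uparrow1$.
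\end{proof}

Without noise, $E_t$ is much smaller than $\Delta_t$ when $\kappa$ is near $1$, and $r$ can be taken closer to $1$.

\begin{lemma}\label{lem:noiseless}
Let $Q(\bx)=\|A\bx-A\bar{\bx}\|_2^2$ and $1<\kappa\le2$, and put $w=\frac12(\kappa-1)^{3/2}$. Then
\[
\cI[\Delta]\le\frac{m}{4\mu(1-w)^2}.
\]
\end{lemma}
\begin{proof}
Fix $t$. Let $G$ be the principal submatrix of $A^\top A$ indexed by $\bar{F}\cup F^{(t)}$, and let $\bh$ be the restriction of $\bar{\bx}-\bx^{(t)}$ to these indices. The vector $\bp=G\bh$ vanishes on $F^{(t)}$, so $\Delta_t=\bh^\top\bp\le\|\bh_{U_t}\|_2\|\bp\|_2$. The spectrum of $G$ lies in $[\mu,L]$. Hence
\begin{align*}
0\le\bh^\top(G-\mu I)(LI-G)\bh
&=(L+\mu)\Delta_t-\|\bp\|_2^2-\mu L\|\bh_{U_t}\|_2^2-\mu LE_t\\
&\le\big(L+\mu-2\sqrt{\mu L}\big)\Delta_t-\mu LE_t .
\end{align*}
Thus $LE_t\le(\sqrt\kappa-1)^2\Delta_t$, and
\[
(L-\mu)E_t\le(1-1/\kappa)(\sqrt\kappa-1)^2\Delta_t\le w^2\Delta_t .
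\]
Inserting this in (\ref{eq:two-level}) with $r=1-w$ gives
\[
(w-w^2)\,\cI[\Delta]\le\frac{m}{4\mu}\ln\frac1{1-w}\le\frac{m}{4\mu}\cdot\frac{w}{1-w},
\]
which is the claim.
\end{proof}

\subsection{Lower bounds}

In this part, $\|\cdot\|$ is the spectral norm and $\one\in\Real^N$ is the all-ones vector. The examples are block triangular Toeplitz matrices on which OMP selects the columns block by block, although the signal uses only a few columns of each block. They are well conditioned on all of $\Real^d$, hence at every sparsity level, and they work for every rule for breaking ties.

\begin{lemma}\label{lem:toeplitz}
Let $q\in(0,1)$, $0<a\le b$ and $\xi\in\Real^N$. Let $P(z)=\sum_{u=0}^DP_uz^u$ have real $N\times N$ coefficients, with $P_0=I$. Put $P_u=0$ for $u>D$, and $\bp_\ell=\sum_{u=0}^\ell q^{\ell-u}P_u^\top\one$. Assume that
\begin{itemize}
\item[(i)] the singular values of $P(z)$ lie in $[a,b]$ for all complex $z$ with $|z|\le1$;
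\item[(ii)] $\|q\bp_{\ell-1}+P_\ell^\top\bv\|_\infty<1$ for all $\ell\ge1$ and $\bv\in\{0,1\}^N$;
\item[(iii)] $P(q)\xi=\one$.
\end{itemize}
Then $\Gamma(\kappa)\ge N/\|\xi\|_0$ for every $\kappa>1$ with $\kappa\ge(b/a)^2$.
\end{lemma}
\begin{proof}
For a large integer $M$, let $A$ be the $MN\times MN$ matrix with blocks $A_{ij}=P_{j-i}$ for $0\le i\le j<M$, and $A_{ij}=0$ for $i>j$. It is a finite section of a convolution operator, so Parseval's identity gives $\|A\|\le\max_{|z|=1}\|P(z)\|\le b$. By (i), $P(z)^{-1}$ is analytic in a neighborhood of the closed unit disc. Triangular block Toeplitz matrices multiply as truncated power series do, so $A^{-1}$ is formed in the same way from the Taylor coefficients of $P(z)^{-1}$. Hence $\|A^{-1}\|\le1/a$, and we may take $\kappa(s)=(b/a)^2$ for all $s$.

Let the $j$-th block of $\bar{\bx}$ be $q^j\xi$, so that $\bar{k}=M\|\xi\|_0$. By (iii), the blocks of $\by=A\bar{\bx}$ satisfy $\by_i=q^i\one$ for $i<M-D$. For all $i$ we have $\|\by_i\|_2\le q^i\|\xi\|_2\sum_u\|P_u\|$.

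Suppose that the selected set consists of the blocks $0,\ldots,j-1$ and a proper, possibly empty, subset of block $j$, where $j<M-D$. Let $\bv\ne0$ be the indicator vector of the unselected positions of block $j$. Since $A$ is block upper triangular with identity diagonal blocks, the selected columns span the coordinate subspace with the same indices. The residual $\br$ therefore has blocks $\br_i=0$ for $i<j$, $\br_j=q^j\bv$, and $\br_i=\by_i$ for $i>j$. The gradient is $-2A^\top\br$. Its blocks before the $j$-th are zero, and
\[
(A^\top\br)_j=q^j\bv,\qquad
(A^\top\br)_{j+\ell}=q^j\left(q\bp_{\ell-1}+P_\ell^\top\bv\right)\quad\text{for }\ell\ge1,\ j+\ell<M-D .
\]
The last $D$ blocks of $A^\top\br$ involve only the $\br_i$ with $i\ge M-2D$. Their entries are thus at most $Kq^M$ in absolute value, where $K$ does not depend on $M$, $j$ or $\bv$.

Choose $j_0>D$ with $Kq^{j_0}<1$. If $j\le M-j_0$, then by (ii) every entry of $A^\top\br$ outside block $j$ is smaller than $q^j$ in absolute value, so OMP selects a new index in block $j$. By induction, the selected set has the assumed form, and the residual is nonzero, after each of the first $N(M-j_0)$ iterations. If $c<N/\|\xi\|_0$, then $\lceil c\bar{k}\rceil\le N(M-j_0)$ for large $M$, and recovery in $\lceil c\bar{k}\rceil$ iterations fails.
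\end{proof}

The next lemma produces such a polynomial from a path of matrices. The path is traversed slowly, one small step per dyadic range of coefficients, so that the values of the polynomial stay close to the path. This is a classical mechanism: the function $(1-z)^{i\alpha}$, for real $\alpha\ne0$, is bounded above and below on the unit disc, although its argument turns by a fixed amount on each dyadic scale near $z=1$.

\begin{lemma}\label{lem:path}
Let $0<a<1$, $\Lambda>0$, $0<\sigma<1-e^{-\Lambda}$ and $\xi\in\Real^N$. Let $W(t)$, $0\le t\le1$, be a continuous path of real $N\times N$ matrices that starts at a positive multiple of $I$, and let $Y$ be a real $N\times N$ matrix. Assume that
\begin{itemize}
\item[(a)] the singular values of every $W(t)$, and of $W(1)+\zeta Y$ for every complex $\zeta$ with $|\zeta|\le\Lambda$, lie in $[a,1]$;
\item[(b)] $\|W(t)^\top\one\|_\infty<1$ for every $t$, and $\|Y^\top\one\|_\infty<1$;
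\item[(c)] $(W(1)+\sigma Y)\xi=\one$.
\end{itemize}
Then $\Gamma(\kappa)\ge N/\|\xi\|_0$ for every $\kappa>a^{-2}$.
\end{lemma}
\begin{proof}
By (a) and (b), $W(0)=w_0I$ with $a\le w_0<1$. Fix $0<\eta<\min(1-w_0,a/4)$ such that $(1+4\eta)^2/(a-4\eta)^2\le\kappa$. Prepending a segment of multiples of $I$ preserves the hypotheses, so we may assume that $W(0)=(1-\eta)I$. By compactness, the norms in (b) are at most $1-\nu$ for some $\nu>0$. Choose points $W_0=W(0),W_1,\ldots,W_J=W(1)$ on the path such that
\[
\|W_j-W_{j-1}\|\le\omega:=\min\left(\eta/8,\ \nu/(2\sqrt N)\right),
\]
and define
\[
V(z)=\sum_uV_uz^u=(1-\eta z)I+\sum_{j=1}^J\phi_j(z)(W_j-W_{j-1}),\qquad
\phi_j(z)=2^{-j}\sum_{u=2^j}^{2^{j+1}-1}z^u .
\]
Then $V_0=I$, $V_1=-\eta I$ and $V(1)=W(1)$. For $\ell\ge2$, the sum $V_0+\cdots+V_{\ell-1}$ is a convex combination of the $W_j$, and $\|V_\ell\|\le\omega$. Therefore
\begin{equation}
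\left\|(V_0+\cdots+V_{\ell-1})^\top\one+V_\ell^\top\bv\right\|_\infty\le1-\nu/2
\qquad(\ell\ge2,\ \bv\in\{0,1\}^N). \label{eq:partial}
\end{equation}

Let $|z|\le1$, and let $j_*$ be the number of $j\in\{1,\ldots,J\}$ with $2^j|1-z|\le1$. We have $|1-\phi_j(z)|\le2^{j+1}|1-z|$ and, for $z\ne1$, $|\phi_j(z)|\le2^{1-j}/|1-z|$. Summing the two geometric series gives $\sum_{j\le j_*}|1-\phi_j(z)|\le4$ and $\sum_{j>j_*}|\phi_j(z)|\le4$. Hence
\begin{equation}
\|V(z)-W_{j_*}\|\le\eta|1-z|+8\omega\le3\eta . \label{eq:near}
\end{equation}

From now on $V$ is fixed, and $q\uparrow1$. Let $D_q=\lfloor\Lambda/(1-q)\rfloor$, and put
\[
\psi(z)=\frac{\sigma(1-q)}{q^2-q^{D_q+1}}\sum_{u=2}^{D_q}z^u,\qquad
P(z)=V(z/q)+\psi(z)Y .
\]
Then $\psi(q)=\sigma$. Since $q^2-q^{D_q+1}\to1-e^{-\Lambda}>\sigma$, the coefficients $\psi_u$ of $\psi$ lie in $[0,1-q]$ for $q$ near $1$. On the closed unit disc we then have $|\psi(z)|\le\Lambda$ and $|1-z|\,|\psi(z)|\le2(1-q)$. Clearly $P_0=I$, and (c) gives condition (iii) of Lemma~\ref{lem:toeplitz}. We verify the other two conditions for $q$ near $1$.

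For (i), suppose first that $|1-z|\le\sqrt{1-q}$. Then $P(z)=W(1)+\psi(z)Y+o(1)$ uniformly in $z$, and (a) applies. If $|1-z|>\sqrt{1-q}$, then $|\psi(z)|\le2\sqrt{1-q}$, so $P(z)=V(z)+o(1)$ uniformly in $z$, and (\ref{eq:near}) applies. In both cases the singular values of $P(z)$ lie in $[a-4\eta,1+4\eta]$.

For (ii), the vector at $\ell=1$ is $q\one-(\eta/q)\bv$. Its entries are $q$ or $q-\eta/q$, and both lie in $(0,1)$. Let $\ell_0=2^{J+1}-1$. For the finitely many $\ell$ with $2\le\ell\le\ell_0$, the vector in (ii) converges to the vector in (\ref{eq:partial}), so (ii) holds. Likewise $\bp_{\ell_0}\to W(1)^\top\one$, so that $\|\bp_{\ell_0}\|_\infty\le1-\nu/2$. For $\ell>\ell_0$ we have $P_\ell=\psi_\ell Y$ and
\[
\bp_\ell=q\bp_{\ell-1}+\psi_\ell Y^\top\one,\qquad0\le\psi_\ell\le1-q .
\]
By induction, $\|\bp_\ell\|_\infty\le1-\nu/2$ for all $\ell\ge\ell_0$. Thus, for all $\ell>\ell_0$,
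\[
\|q\bp_{\ell-1}+P_\ell^\top\bv\|_\infty\le1-\nu/2+(1-q)\sqrt N\,\|Y\|<1 .
\]
Lemma~\ref{lem:toeplitz} now applies, with the interval $[a-4\eta,1+4\eta]$.
\end{proof}

Both lower bounds come from paths that move in a single plane.

\begin{lemma}\label{lem:lower}
We have $\Gamma(\kappa)\ge\kappa$ for all $\kappa>1$, and $\liminf_{\kappa\to\infty}\Gamma(\kappa)/\kappa\ge4$.
\end{lemma}
\begin{proof}
Given integers $0<N_1<N$, let $\bu_1,\bu_2\in\Real^N$ be the indicator vectors of the first $N_1$ and the last $N-N_1$ coordinates, scaled to unit length. Define $\theta\in(0,\pi/2)$ by $\cos^2\theta=N_1/N$, and let
\[
R_\varphi=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix}.
\]
In the basis $\bu_1,\bu_2$, the vector $\one$ has coordinates $\sqrt N R_\theta(1,0)^\top$. For a $2\times2$ matrix $S$ and a scalar $b\ge0$, let $[S,b]$ be the $N\times N$ matrix that acts as $R_\theta S$ on the span of $\bu_1,\bu_2$, and as $bI$ on its orthogonal complement. We use three properties of this matrix.
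\begin{itemize}
\item Each singular value of $[S,b]$ is either a singular value of $S$ or equal to $b$.
\item We have $[S,b]^\top\one=\sqrt N(S_{11}\bu_1+S_{12}\bu_2)$, and so
\begin{equation}
\left\|[S,b]^\top\one\right\|_\infty=\max\left(\frac{|S_{11}|}{\cos\theta},\ \frac{|S_{12}|}{\sin\theta}\right). \label{eq:box}
\end{equation}
\item If $S_{21}=0$ and $S_{11}\ne0$, then $[S,b]\,\xi=\one$ for $\xi=\sqrt N\bu_1/S_{11}$, and $\|\xi\|_0=N_1$.
\end{itemize}

For the first claim, take $1<N/N_1<\kappa$ and $\kappa^{-1/2}<a<\cos\theta$. Let
\[
W(t)=[aR_{-(1-t)\theta},\,a],\qquad Y=0,\qquad \Lambda=1,\qquad\sigma=1/2 .
\]
Then $W(0)=aI$, and all singular values along the path equal $a$. The norm (\ref{eq:box}) is at most $a/\cos\theta<1$, and the third property applies to $W(1)=[aI,a]$. Lemma~\ref{lem:path} gives $\Gamma(\kappa)\ge N/N_1$. Now let $N/N_1\uparrow\kappa$.

For the second claim, fix $\sigma\in(0,1)$ and $\varepsilon>0$, and choose $\Lambda$ with $\sigma<1-e^{-\Lambda}$. For $\beta\ge1$, consider
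\[
H(t)=\begin{pmatrix}0&\beta\\-\beta&t\beta^2\end{pmatrix},\qquad
Z(f)=\begin{pmatrix}f&\beta\\ \beta(f-1)&\beta^2\end{pmatrix}.
\]
Both matrices have determinant $\beta^2$, and
\[
H(t)^{-1}=\begin{pmatrix}t&-1/\beta\\1/\beta&0\end{pmatrix},\qquad
Z(f)^{-1}=\begin{pmatrix}1&-1/\beta\\(1-f)/\beta&f/\beta^2\end{pmatrix}.
\]
Fix $\beta$ so large that these inverses have norm at most $1+\varepsilon$ for all $t\in[0,1]$ and all complex $f$ with $|f|\le1+\Lambda$.

Let $N_1=1$, so that $\cos\theta=N^{-1/2}$, and put $\gamma=2\sigma/\sqrt N$. Our path is $W=\gamma[S,\beta]$, where $S$ runs successively through
\[
\beta R_{-\varphi}\quad\left(\theta\le\varphi\le\frac\pi2\right),\qquad
H(t)\quad(0\le t\le1),\qquad
Z(f)\quad\left(0\le f\le\frac1{1+\sigma}\right).
\]
The pieces join because $\beta R_{-\pi/2}=H(0)$ and $H(1)=Z(0)$, and the path starts at $\gamma\beta I$. Let $Y=\frac{\gamma}{1+\sigma}[Z(1)-Z(0),\,0]$. Since $Z$ is affine in $f$,
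\[
W(1)+\zeta Y=\gamma\left[Z\!\left(\frac{1+\zeta}{1+\sigma}\right),\,\beta\right].
\]

We check the hypotheses of Lemma~\ref{lem:path} with $a=\gamma/(1+\varepsilon)$ and $N$ large. The singular values in (a) are at least $a$ by the choice of $\beta$. They are at most $\gamma$ times a constant independent of $N$, and hence at most $1$. By (\ref{eq:box}), all norms in (b) are at most
\[
\max\left(\frac{2\sigma}{1+\sigma},\ \frac{\gamma\beta}{\sin\theta}\right)<1 .
\]
Finally, $W(1)+\sigma Y=\gamma[Z(1),\beta]$, where $Z(1)_{21}=0$ and $Z(1)_{11}=1$. So (c) holds with $\|\xi\|_0=1$.

It follows that for all sufficiently large $N$, we have $\Gamma(\kappa)\ge N$ whenever $\kappa>(1+\varepsilon)^2N/(4\sigma^2)$. Therefore
\[
\liminf_{\kappa\to\infty}\frac{\Gamma(\kappa)}{\kappa}\ge\frac{4\sigma^2}{(1+\varepsilon)^2}.
\]
Letting $\sigma\uparrow1$ and $\varepsilon\downarrow0$ completes the proof.
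\end{proof}

\end{document}
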